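# A short proof of the Gould–Kelly hypergraph matching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould and Kelly proved that a nearly $D$-regular uniform hypergraph on $n$ vertices has a matching that misses at most $nB^{-1+\gamma}\log^A D$ vertices, where $B$ is determined by the degree error and the whole codegree sequence. They also showed that the uncovered set can be made pseudorandom with respect to many weight functions. We give a short proof of the full theorem. It consists of two lemmas, and its only external tools are the symmetric local lemma and the exponential Efron–Stein inequality. The proof also gives a stronger bound: one can take $\gamma=0$ and $A=9$ for every uniformity.

## 1. Introduction

An *$r$-graph* is a finite hypergraph in which every edge has $r\ge2$ vertices. Repeated edges are allowed and are counted with multiplicity. We write $C_j(H)$ for the largest number of edges of $H$ containing a given set of $j$ vertices. For a function $\tau$ on the vertices, $\tau(U)=\sum_{v\in U}\tau(v)$. Logarithms are natural.

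### Previous results

The nibble method of Rödl [16], developed by Frankl and Rödl [9] and by Pippenger, shows that a nearly $D$-regular $r$-graph with $C_2=o(D)$ has an almost perfect matching. Extending work of Alon, Kim and Spencer [1] on linear hypergraphs, Kostochka and Rödl [14] bounded the uncovered proportion by $(D/C_2)^{-1/(r-1)+o(1)}$ under suitable hypotheses. Kang, Kühn, Methuku and Osthus [12] slightly improved this exponent for $r\ge4$ when $D$ is not too small in terms of $n$. Vu [17] showed that bounds on higher codegrees can give much larger matchings. Pseudorandom matchings were obtained by Alon and Yuster [3] and by Ehard, Glock and Joos [7].

The best general result in terms of the whole codegree sequence is the following. Our $r$ is $k+1$ in the original.

**Theorem 1** (Gould and Kelly [10, Theorem 1.4]). *Suppose $1/D\ll1/A\ll\gamma\ll1/r$. Let $H$ be an $r$-graph on a set $V$ of $n$ vertices, with all degrees in $[(1-\varepsilon)D,(1+\varepsilon)D]$, where $\varepsilon>0$. Let $D_2\ge\dots\ge D_r$ satisfy $C_j(H)\le D_j$, and let*

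$$
1\le B\le\min\Big\{\sqrt{D/D_2},\ \min_{4\le j\le r}(D/D_j)^{1/(j-1)},\ 1/\varepsilon\Big\}.
$$

*Let $\mathcal T$ be a possibly empty family of functions $\tau:V\to\mathbb R_{\ge0}$ such that*

- *(P1) $\tau(V)\ge B\max\tau$ for every $\tau\in\mathcal T$;*
- *(P2) every $\tau\in\mathcal T$ has support of size at most $D^{\log D}$;*
- *(P3) every vertex lies in the support of at most $D^{\log D}$ members of $\mathcal T$.*

*Then $H$ has a matching whose set $U$ of uncovered vertices satisfies $|U|\le nB^{-1+\gamma}\log^AD$ and*

$$
\tau(V)B^{-1}\le\tau(U)\le\tau(V)B^{-1+\gamma}\log^AD\qquad\text{for all }\tau\in\mathcal T.
$$

The only proof we know of is the original one [10, Sections 6–8], which has three layers. The first analyses a small nibble with discarded "waste" vertices. It uses several concentration inequalities, including the Delcourt–Postle version of Talagrand's inequality with exceptional outcomes [6]. The second layer iterates nibbles to form a "chomp". The third iterates chomps, adaptively choosing which codegrees to track and following how clusters of codegrees merge.

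Two recent papers prove related results under additional hypotheses. For regular hypergraphs of polynomial degree, Lee [15] bounds the logarithm of the matching partition function from below with an error of order $(n/B)\log^{O(1)}n$. A polylogarithmic loss at this scale thus already appears in that setting. Keevash [13] determines the leftover of the random greedy matching asymptotically, assuming few short cycles and a stability condition.

### What is new

The hypotheses of Theorem 1 imply

$$
|\deg v-D|\le \frac DB\ \ (v\in V),\qquad C_2(H)\le\frac D{B^2},\qquad C_j(H)\le\frac D{B^{j-1}}\ \ (3\le j\le r),
\tag{H}
$$

where the case $j=3$ uses $D_3\le D_2$. We give a short proof of the following strengthening. Throughout, $L=\log D$, and **all implicit constants depend only on $r$**.

**Theorem 2.** *Let $r\ge2$, let $D$ be sufficiently large in terms of $r$, and let $B\ge L^8$. Let $H$ be an $r$-graph on a set $V$ of $n$ vertices satisfying (H), and let $\mathcal T$ satisfy (P1)–(P3). Then there are a number $\rho=\Theta(L^8/B)$ and a matching of $H$ whose set $U$ of uncovered vertices satisfies*

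$$
|U|=\big(1+O(1/L)\big)\rho n,\qquad \tau(U)=\big(1+O(1/L)\big)\rho\,\tau(V)\quad\text{for all }\tau\in\mathcal T.
$$

*Theorem 2 implies Theorem 1, for all $\gamma\ge0$ and $A\ge9$.* If $B<L^8$, the empty matching works, since $1/B\le1\le L^9/B$. If $B\ge L^8$, then $(1+O(1/L))\rho$ lies between $1/B$ and $L^9/B$ for large $D$. ∎

Three things make the proof short.

1. **The hypothesis reproduces itself.** We track the bounds in (H), rather than the given numbers $D_j$. Once the bound for pairs is relaxed by a factor $L^6$, consecutive codegree bounds are always far apart, so clusters never arise. Each round restores the same hypothesis with $B$ smaller by a constant factor.

2. **Each bite has exact edge probabilities.** We work with edge weights $x_e$ and choose each edge with probability exactly $\theta x_e$, for a constant $\theta$. No vertices are discarded, and a one-line identity, (7) below, controls the degree error.

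3. **One concentration estimate suffices.** In every outcome of a bite, each random choice affects boundedly many vertices, and each vertex has bounded total sensitivity to the random choices. This handles degrees, codegrees and weight functions together, with no exceptional outcomes.

Several ingredients have earlier sources. Bites of constant size and exact control of survival probabilities appear in [1]. Controlling the $j$-codegrees by the $(j+1)$-codegrees is Vu's idea [17]. The fractional viewpoint on the nibble is due to Kahn [11]. Dividing weights by survival probabilities is a familiar device; see for example [4]. Calibrating probabilities along an ordering to get exact marginals comes from online contention resolution; see for example [8].

## 2. Two standard tools

**Local lemma** (Erdős and Lovász; see [2, Chapter 5]). *Consider finitely many events, each determined by some members of a family of independent random variables. Suppose each event has probability at most $\beta$ and shares variables with at most $h$ others. If $4\beta(h+1)\le1$, then with positive probability none of the events occurs.*

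**Exponential Efron–Stein inequality** (Boucheron, Lugosi and Massart [5, Corollary 3]). *Let $Y$ be a function of independent random variables $\xi=(\xi_1,\dots,\xi_\ell)$. Let $Y^{(i)}$ be its value when $\xi_i$ is replaced by an independent copy. If*

$$
\sum_i\mathbb E\big[(Y-Y^{(i)})^2\mid\xi\big]\le\sigma^2
$$

*for every $\xi$, then $\mathbb P(|Y-\mathbb EY|>2\lambda\sigma)\le2\exp(-\lambda^2)$ for all $\lambda>0$.*

## 3. One bite

A *weighting* of an $r$-graph assigns a number $x_e>0$ to each edge $e$. For a vertex set $S$, put $x(S)=\sum_{e\supseteq S}x_e$, and write $x(v)=x(\{v\})$. Set

$$
\theta=\frac1{8r},\qquad q=1-\theta,\qquad q_v=1-\theta x(v).
$$

**Lemma 3.** *Let $x$ be a weighting of an $r$-graph such that $x(v)\le2$ for every vertex $v$ and $x(S)\le\delta$ for every pair $S$. There is a random matching $M$, determined by independent variables $\xi_e$ indexed by the edges, such that the variables*

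$$
Z_v=\frac{\mathbf 1[v\text{ is not covered by }M]}{q_v}
$$

*have the following properties.*

*(a) $Z_v$ depends only on those $\xi_g$ for which $g$ meets an edge containing $v$.*

*(b) $\mathbb E\prod_{v\in T}Z_v=1+O(\delta)$ for every set $T$ of at most $r$ vertices.*

*(c) Let $Y=\sum_{|T|\le r}w_T\prod_{v\in T}Z_v$ with all $w_T\ge0$. Suppose that $\sum_Tw_T\le m$, and that $w(v):=\sum_{T\ni v}w_T\le d$ for every $v$. Then for each $\lambda>0$, with probability at least $1-2\exp(-\lambda^2)$,*

$$
Y=\sum_Tw_T+O\big(\delta m+\lambda\sqrt{md}\big).
$$

**Proof.** *Construction.* Order the edges arbitrarily, and write $g\prec e$ if $g$ precedes $e$ and meets it. Define recursively

$$
p_e=\frac{\theta x_e}{\prod_{g\prec e}(1-p_g)}.
$$

By induction, $0<p_e\le2\theta x_e<1$. Indeed, if this holds for all earlier edges, then $\sum_{g\prec e}p_g\le2\theta\sum_{v\in e}x(v)\le\frac12$, so the denominator is at least $\frac12$. It follows that, for disjoint sets $R,R'$ of at most $r$ vertices each,

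$$
\sum_{g\text{ meets }R}p_g\le\frac12,\qquad\sum_{g\text{ meets }R\text{ and }R'}p_g\le r^2\delta.
\tag{1}
$$

Let the $\xi_e\in\{0,1\}$ be independent with $\mathbb P(\xi_e=1)=p_e$, and call $e$ *active* if $\xi_e=1$. Let

$$
M=\{e:\ e\text{ is active and no }g\prec e\text{ is active}\}.
$$

Then $M$ is a matching and $\mathbb P(e\in M)=\theta x_e$. In particular, $v$ is uncovered with probability exactly $q_v\ge\frac12$. Property (a) is immediate.

Let $f_v$ be the first active edge containing $v$, and put $f_v=\{v\}$ if there is none. Then $v$ is covered if and only if $f_v\in M$. Hence:

> $(*)$ Changing any variables $\xi_g$ with $g$ disjoint from $f_v$ does not change $Z_v$.

*Proof of (b).* Let $F_T$ be the event that no vertex of $T$ is covered, and fix an edge $e$ disjoint from $T$. We can sample $\xi$ conditioned on $e\in M$ by taking an unconditioned sample and then setting $\xi_e=1$ and $\xi_g=0$ for all $g\prec e$. This can alter only the states of $e$ and of active edges meeting $e$.

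By $(*)$, the alteration can change $Z_v$, for $v\in T$, only if the original sample has an active edge $f\ni v$ such that either

- $f$ meets $e$, or
- $f$ is disjoint from $e$, and another active edge meets both $f$ and $e$.

By (1) and a union bound, this has probability at most $r^2\delta+\sum_{f\ni v}p_f\,r^2\delta=O(\delta)$. Therefore

$$
\mathbb P(F_T\mid e\in M)=\mathbb P(F_T)+O(\delta).
$$

Now let $u\notin T$. The edges that contain $u$ and meet $T$ have total weight at most $r\delta$, so

$$
\mathbb P(F_T)-\mathbb P(F_{T\cup\{u\}})=\sum_{e\ni u,\ e\cap T=\emptyset}\theta x_e\,\mathbb P(F_T\mid e\in M)=\theta x(u)\,\mathbb P(F_T)+O(\delta).
$$

That is, $\mathbb P(F_{T\cup\{u\}})=q_u\mathbb P(F_T)+O(\delta)$. Induction on $|T|$ gives $\mathbb P(F_T)=\prod_{v\in T}q_v+O(\delta)$ for $|T|\le r$, and (b) follows since $q_v\ge\frac12$.

*Proof of (c).* Fix an outcome $\xi$. Let $I_e$ be the set of vertices $v$ for which flipping $\xi_e$ alone changes $Z_v$. Let $\pi_e$ be the probability that resampling $\xi_e$ flips it, so $\pi_e=p_e$ if $e$ is inactive. We claim that

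$$
|I_e|\le r(r+1)\ \text{ for every }e,\qquad\sum_{e:\,v\in I_e}\pi_e\le3\ \text{ for every }v.
\tag{2}
$$

For the first bound, activating $e$ can add only $e$ to $M$. It can remove only edges of $M$ that meet $e$, and there are at most $r$ of these because $M$ is a matching. Deactivating $e$ is the reverse operation.

For the second bound, $(*)$ shows that every $e$ with $v\in I_e$ meets $f_v$. So the inactive edges contribute at most $\frac12$, by (1). Deactivating an active edge $e\ne f_v$ leaves $f_v$ unchanged, so it changes $Z_v$ only if $e$ is the unique active edge with $e\prec f_v$. Thus at most two active edges contribute. This proves (2).

Each monomial $\prod_{v\in T}Z_v$ lies in $[0,2^r]$, so flipping $\xi_e$ changes $Y$ by at most $2^r\sum_{v\in I_e}w(v)$. By Cauchy–Schwarz and (2),

$$
\sum_e\mathbb E\big[(Y-Y^{(e)})^2\mid\xi\big]\le4^r\sum_e\pi_e|I_e|\sum_{v\in I_e}w(v)^2=O\Big(\sum_vw(v)^2\Big)=O(md),
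$$

where the last step uses $\sum_vw(v)\le rm$. By (b), $\mathbb EY=\sum_Tw_T+O(\delta m)$. The exponential Efron–Stein inequality now gives (c). ∎

## 4. The induction step

From now on, let $H$, $D$, $B$ and $\mathcal T$ be as in Theorem 2. We may assume that $V\neq\emptyset$ and that no member of $\mathcal T$ is identically zero. All degrees lie in $[D/2,2D]$. From $1\le C_2(H)\le D/B^2$ and $D/2\le nC_2(H)$ we get

$$
B\le\sqrt D,\qquad n\ge B^2/2\ge B.
$$

Partition $V$ into blocks of size between $B$ and $3B$, and add their indicator functions to $\mathcal T$. Then (P1) still holds, (P2) still holds, and the bound in (P3) increases by at most one. It now suffices to prove the assertion of Theorem 2 about $\tau(U)$, since summing it over the blocks gives the assertion about $|U|$.

For $b>0$, put

$$
\Delta_2(b)=L^6b^{-2},\qquad\Delta_j(b)=b^{1-j}\quad(j\ge3).
$$

Let $U\subseteq V$, and let $x$ be a weighting of the induced hypergraph $H[U]$. Call $(U,x)$ **$b$-good** if

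- (G1) $|x(v)-1|\le L^6/b$ for all $v\in U$;
- (G2) $x(S)\le\Delta_{|S|}(b)$ for all $S\subseteq U$ with $|S|\ge2$;
- (G3) $\tau(U)\ge b\max_{v\in V}\tau(v)$ for all $\tau\in\mathcal T$.

**Lemma 4.** *Let $(U,x)$ be $b$-good with $b\ge L^8$, and put $b'=(1-1/L)qb$. Then there are a matching $M$ of $H[U]$ and a weighting $x'$ of $H[U']$, where $U'=U\setminus V(M)$, such that $(U',x')$ is $b'$-good and*

$$
\tau(U')=\big(1+O(L^{-2})\big)\,q\,\tau(U)\qquad\text{for all }\tau\in\mathcal T.
\tag{3}
$$

**Proof.** Write $\Delta_j=\Delta_j(b)$. Since $b\ge L^8$,

$$
x(v)\le2,\qquad q_v=\big(1+O(L^{-2})\big)q,\qquad\Delta_2\le\frac1b,\qquad\Delta_{j+1}\le L^{-6}\Delta_j\ \ (j\ge2).
\tag{4}
$$

*Choosing the matching.* Apply Lemma 3 to $H[U]$ with $\delta=\Delta_2$. For each nonempty subset $S$ of an edge of $H[U]$, and each $\tau\in\mathcal T$, consider the polynomials

$$
Y_S=\sum_{e\supseteq S}x_e\prod_{v\in e\setminus S}Z_v,\qquad Y_\tau=\sum_{v\in U}\tau(v)Z_v.
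$$

We write $Y_v$ for $Y_{\{v\}}$. By (G1)–(G3), Lemma 3(c) applies with

- $(m,d)=(2,\Delta_2)$ for $Y_v$;
- $(m,d)=(\Delta_j,\Delta_{j+1})$ for $Y_S$ with $|S|=j\ge2$;
- $(m,d)=(\tau(U),\tau(U)/b)$ for $Y_\tau$.

Take $\lambda=2L$. By (4), each of the following estimates fails with probability at most $2\exp(-4L^2)$:

$$
\begin{aligned}
Y_v&=x(v)+O(L^4/b),\\
Y_S&\le\big(1+O(L^{-2})\big)\Delta_{|S|}\qquad(|S|\ge2),\\
Y_\tau&=\big(1+O(L^{-2})\big)\tau(U).
\end{aligned}
\tag{5}
$$

Put $N=2D^{\log D}=2\exp(L^2)$. Each $Y_S$ involves at most $2rD$ of the variables $Z_v$, and each $Z_v$ occurs in at most $2^{r+1}D$ of the $Y_S$. Together with (P2) and (P3), this shows that each of our polynomials involves at most $N$ of the $Z_v$, and each $Z_v$ occurs in at most $N$ polynomials.

By Lemma 3(a), $Z_u$ and $Z_v$ depend on a common $\xi_g$ only if $g$ meets both an edge containing $u$ and an edge containing $v$. For given $u$, this leaves at most $(2rD)^3$ choices of $v$. So each failure event shares variables $\xi_g$ with at most $N^2(2rD)^3\le\exp(3L^2)$ others. By the local lemma, some outcome satisfies all the estimates (5). Fix such an outcome.

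*Reweighting.* For each edge $e$ of $H[U']$, put $x'_e=qx_e/\prod_{v\in e}q_v$. Then, for every nonempty subset $S$ of such an edge,

$$
x'(S)=\frac{qY_S}{\prod_{v\in S}q_v}.
\tag{6}
$$

This identity also holds for every singleton in $U'$. All other nonempty sets $S\subseteq U'$ have $x'(S)=0$. We now check that $(U',x')$ is $b'$-good. In each case, the factor $1-1/L$ in $b'$ absorbs a factor $1+O(L^{-2})$.

(G1) Since $q+\theta=1$, we have $qx(v)-q_v=x(v)-1$. So (6) gives

$$
x'(v)-1=\frac{\big(x(v)-1\big)+q\big(Y_v-x(v)\big)}{q_v}.
\tag{7}
$$

By (G1), (4) and (5),

$$
|x'(v)-1|\le\big(1+O(L^{-2})\big)\frac{L^6}{qb}\le\frac{L^6}{b'}.
$$

(G2) Let $|S|=j\ge2$. By definition, $q^{1-j}\Delta_j(b)\le\Delta_j(qb)$. So (4), (5) and (6) give

$$
x'(S)\le\big(1+O(L^{-2})\big)q^{1-j}\Delta_j(b)\le\big(1+O(L^{-2})\big)\Delta_j(qb)\le\Delta_j(b').
$$

(G3) By (4) and (5),

$$
\tau(U')=\sum_{v\in U}\tau(v)q_vZ_v=\big(1+O(L^{-2})\big)qY_\tau=\big(1+O(L^{-2})\big)q\,\tau(U).
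$$

This is (3). It also gives $\tau(U')\ge(1-1/L)q\,\tau(U)\ge b'\max\tau$. ∎

## 5. Proof of Theorem 2

Give every edge of $H$ the weight $x_e=1/D$. By (H) and (P1), the pair $(V,x)$ is $B$-good. Apply Lemma 4 repeatedly. After $t$ rounds we have a $b_t$-good pair, where

$$
b_t=(1-1/L)^tq^tB.
$$

Stop at the first $t$ with $b_t<L^8$. Then $b_t=\Theta(L^8)$, and $t=O(L)$ because $B\le\sqrt D$. Hence $(1-1/L)^t=\Theta(1)$, and

$$
\rho:=q^t=\Theta(b_t/B)=\Theta(L^8/B).
$$

The union of the $t$ matchings is a matching of $H$. By (3), its set $U$ of uncovered vertices satisfies

$$
\tau(U)=\big(1+O(L^{-2})\big)^t\,q^t\,\tau(V)=\big(1+O(1/L)\big)\rho\,\tau(V)
$$

for every $\tau\in\mathcal T$. This proves Theorem 2, and with it Theorem 1. ∎
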